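\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\def\ord#1{\vert #1 \vert}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\hh{\mathfrak{h}}
\def\mm{\mathfrak{m}}
\def\br#1#2{\{#1,#2\}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{nthm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{cnstr}{Construction}

\begin{document}

\title{The Class and Derived Length of $d$-Maximal $2$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A finite $p$-group $G$ is {\it $d$-maximal} if each of its proper subgroups can be generated by
fewer elements than $G$. For odd $p$ such a group has class at most 2, and Mann asked whether for $p=2$ the
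derived length is bounded. We answer this in the negative by means of an extension theorem which embeds every
powerful 2-group in a $d$-maximal 2-group. We also prove a matching upper bound. Among the $d$-maximal 2-groups with
at most $n$ generators, the largest class is $\log_2 n + O(1)$ and the largest derived length is
$\log_2\log_2 n + O(1)$. \end{abstract}

\maketitle

J. G. Thompson \cite{Thompson} proved that a finite $p$-group has class at most 2 if its abelianization is larger
than that of every proper subgroup. T. J. Laffey \cite{Laffey} obtained the same conclusion, for odd $p$, with the
Frattini quotient in place of the abelianization. Writing $d(G)$ for the minimal number of generators of $G$, we follow
B. Kahn \cite{Kahn} and call $G$ {\it $d$-maximal} if $d(K) < d(G)$ for all $K < G$. Every finite $p$-group has a
$d$-maximal subgroup with the same number of generators, so these groups arise whenever one tries to bound that number.

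The prime 2 behaves differently: P. A. Minh \cite{Minh} found a $d$-maximal 2-group of class 3. A. Mann \cite{Mann}
asked whether the derived length of $d$-maximal 2-groups is bounded. The groups were studied further by
J. Gonz\'alez-S\'anchez and B. Klopsch \cite{GK}, and S. Eberhard and L. Sabatini \cite{ES} constructed extremal
examples of class 2. The latter authors list Mann's question as open and point out that it was not even known whether the
class can be unbounded.

We show that neither the class nor the derived length is bounded; indeed every finite 2-group is a section of a
$d$-maximal one. We also determine both growth rates up to an additive constant. If $n \ge 16$ and
$\lambda = \lfloor \log_2 n \rfloor$, then among the $d$-maximal 2-groups with at most $n$ generators the largest class
lies between $\lambda$ and $\lambda+6$, and the largest derived length lies between
$\lfloor \log_2(\lambda-2) \rfloor$ and $\lfloor \log_2(\lambda+6) \rfloor + 1$.

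We first prove the upper bounds, by studying the squaring map of the group after an extension of scalars. The
examples then come from an extension theorem. Its strategy resembles that of B. Brewster, P. Hauck and E. Wilcox \cite{BHW},
who built $p$-groups whose Chermak-Delgado lattice is a chain of any given length. They enlarge a given group and
let an auxiliary group act on it, in such a way that the new commutators lower the measure $\ord K \ord{C_G(K)}$ of every
unwanted subgroup $K$. We do this for the measure $\ord{K : \Phi(K)}$. In our construction the new commutators force a
subgroup of maximal measure to climb a chain, one term at a time, until it is the whole group.

\section{Preliminaries}\label{prelim}

All groups are finite. The {\it lower 2-central series} of a 2-group $G$ is given by
\begin{equation*}
P_1(G) = G \qquad \textrm{and} \qquad P_{i+1}(G) = P_i(G)^2[P_i(G),G].
\end{equation*}
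We write $P_i$ when the group is understood, and put $L_i = P_i/P_{i+1}$. Thus $P_2 = \Phi(G)$ is generated by the squares in
$G$, and $d(G) = \dim L_1$. If $P_{c+1} = 1$ then $G$ has class at most $c$ and exponent at most $2^c$.

One has $[P_i,P_j] \le P_{i+j}$ (see \cite[Section VIII.1]{HB}), so commutation makes $\bigoplus L_i$ a graded Lie
algebra over $\FF_2$. Squaring induces maps $\pi : L_i \longrightarrow L_{i+1}$. The following rules are standard.
The first restates the definitions, and the others are read off from the identities $(gh)^2 = g^2h[h,g]h$ and
$[g^2,h] = [g,h][[g,h],g][g,h]$.

\begin{prop}\label{rules} Let $G$ be a 2-group, $x \in L_i$ and $y \in L_j$.
\begin{enumerate}
\item $L_{i+1}$ is spanned by $\pi L_i$ and $[L_1,L_i]$, and $L_2$ is spanned by $\pi L_1$.
\item If $i = j = 1$ then $\pi(x+y) = \pi x + \pi y + [x,y]$. If $i = j \ge 2$ then $\pi(x+y) = \pi x + \pi y$.
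\item If $i = 1$ then $[\pi x,y] = \pi[x,y] + [x,[x,y]]$. If $i \ge 2$ then $[\pi x,y] = \pi[x,y]$.
\end{enumerate}\end{prop}

A 2-group $H$ is {\it powerful} if $H' \le H^4$. We need only one property of these groups, for which
\cite{LM} and \cite{DDMS} are the general references.

\begin{lem}\label{powerful} If $H$ is a powerful 2-group, then $\pi : L_i \longrightarrow L_{i+1}$ is linear and
surjective for every $i \ge 1$.
\end{lem}

\begin{proof} Since $H' \le H^4 \le P_3$, we have $[L_1,L_1] = 0$, and $\pi$ is linear by Proposition~\ref{rules} (2).
If $[L_1,L_i] = 0$, then $L_{i+1} = \pi L_i$ by part (1), and so $[L_1,L_{i+1}] = 0$ by part (3). The assertion follows by
induction.
\end{proof}

For an $\FF_2$-space $X$ and a commutative $\FF_2$-algebra $R$ we put $X_R = X \otimes R$. We denote by $F$ the
{\it Frobenius map} $x \otimes \rho \mapsto x \otimes \rho^2$ of $X_R$.

\begin{lem}\label{descent} Let $X$ be a finite-dimensional $\FF_2$-space and $k$ a field of characteristic 2. Every
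$k$-subspace of $X_k$ which is mapped into itself by $F$ equals $Y_k$ for some subspace $Y \le X$.
\end{lem}

\begin{proof} Fix a basis of $X$ and take the basis of the given subspace which is in reduced echelon form. If $b$ is one
of its members, then $Fb$ lies in the subspace and agrees with $b$ in all pivot positions. Hence $Fb = b$, that is, $b \in X$.
\end{proof}

\section{A Logarithmic Bound on the Class}\label{bound}

In this section $G$ is a $d$-maximal 2-group which is not elementary abelian. We put
\begin{equation*}
V = L_1, \qquad W = L_2, \qquad n = \dim V = d(G), \qquad r = \dim W \ge 1.
\end{equation*}
By Proposition~\ref{rules} (2), squaring is a quadratic map $Q : V \longrightarrow W$ with polar form $B(x,y) = [x,y]$.
The hypothesis on $G$ is used only through the next lemma.

\begin{lem}\label{stable} Let $U \le V$ and $Y \le W$ be subspaces with $Q(U) \subseteq Y$ and
$\codim_V U \le \codim_W Y$. Then $U = V$ and $Y = W$. In particular $r < n$.
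\end{lem}

\begin{proof} Let $K$ be the preimage of $U$ in $G$. All squares of elements of $K$ lie in the preimage of $Y$ in $P_2$, and
hence so does $\Phi(K)$. Therefore $d(K) \ge \dim U + \codim_W Y \ge n$, which forces $K = G$ and $U = V$. As $Q(V)$ spans $W$,
also $Y = W$. For the last claim take $U = 0$ and $Y = 0$.
\end{proof}

The proof of the following lemma is Thompson's argument; compare \cite{Thompson} and \cite{GK}.

\begin{lem}\label{onto} We have $L_{j+2} = \pi^jW$ for all $j \ge 0$.
\end{lem}

\begin{proof} Suppose that some linear form $\mu \ne 0$ on $L_3$ vanishes on $\pi W$. By Proposition~\ref{rules} (1) the pairing
$(x,w) \mapsto \mu([x,w])$ of $V$ with $W$ is non-zero. Its left kernel $U$ and its right kernel $Y$ therefore have the same
positive codimension. For $u \in U$ and $y \in V$,
\begin{equation*}
\mu([Q(u),y]) = \mu(\pi[u,y]) + \mu([u,[u,y]]) = 0.
\end{equation*}
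So $Q(U) \subseteq Y$, contrary to Lemma~\ref{stable}. Thus $L_3 = \pi W$. Now
$[V,\pi^jW] = \pi^j[V,W] \le \pi^{j+1}W$, and the assertion follows by induction.
\end{proof}

Let $W_j$ be the kernel of $\pi^j : W \longrightarrow L_{j+2}$. These subspaces form an ascending chain, and $W_j = W$
implies $P_{j+2} = 1$. Our task is to show that the chain reaches $W$ quickly.

Choose linear sections of the surjections $\pi : W \longrightarrow L_3$ and $\pi^2 : W \longrightarrow L_4$. They
yield a linear map $x \mapsto a_x$ from $V$ to $\End(W)$ and a symmetric bilinear product $\br{\cdot}{\cdot}$ on $W$ such that
\begin{equation*}
\pi(a_xw) = [x,w] \qquad \textrm{and} \qquad \pi^2\br{w}{w'} = [w,w'].
\end{equation*}
We extend $a$, $B$ and $\br{\cdot}{\cdot}$ bilinearly to any commutative $\FF_2$-algebra $R$. With respect to a basis
$e_1,\dots,e_n$ of $V$, we extend $Q$ by
\begin{equation*}
Q\Big(\sum x_ie_i\Big) = \sum_i x_i^2Q(e_i) + \sum_{i<j} x_ix_jB(e_i,e_j).
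\end{equation*}
All four operations are defined over $\FF_2$ and so are compatible with $F$. For instance $Q(Fx) = FQ(x)$ and
$F(a_xw) = a_{Fx}Fw$.

\begin{lem}\label{identities} Let $R$ be a commutative $\FF_2$-algebra, $x,y \in V_R$ and $w,w' \in W_R$.
\begin{enumerate}
\item $a_x(W_j)_R \subseteq (W_{j+1})_R$ for all $j \ge 0$.
\item $a_x\br{w}{w'} \equiv \br{a_xw}{w'} + \br{w}{a_xw'}$ modulo $(W_3)_R$.
\item If the coordinates of $x$ lie in an ideal $\mm$ of $R$, then
$a_{Fx}w \equiv a_x^2w + \br{Q(x)}{w}$ modulo $\mm(W_2)_R$.
\item $B(Fx,y) \equiv a_yQ(x) + a_xB(x,y)$ modulo $(W_1)_R$.
\item For $j \ge 2$ there is a subspace $S$ with $W_j \le S \le W_{j+2}$ and $\br{S}{S} \subseteq S$.
\end{enumerate}
\end{lem}

\begin{proof} First let $R = \FF_2$, so that $Fx = x$. By Proposition~\ref{rules} (3),
\begin{equation*}
\pi^{j+1}a_xw = [x,\pi^jw] \qquad \textrm{and} \qquad \pi^{j+2}\br{w}{w'} = [\pi^jw,w'].
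\end{equation*}
This gives (1), and also $\br{W_j}{W} \subseteq W_{j+2}$. Applying $\pi^3$ to the three terms in (2) gives the three terms of
the Jacobi identity for $x,w,w'$, so (2) holds. In the same way $\br{\cdot}{\cdot}$ satisfies the Jacobi identity modulo $W_4$. Next,
\begin{align*}
\pi^2\br{Q(x)}{w} &= [\pi x,w] = \pi[x,w] + [x,[x,w]] = \pi^2(a_xw + a_x^2w),\\
\pi\, a_yQ(x) &= [\pi x,y] = \pi[x,y] + [x,[x,y]] = \pi\big(B(x,y) + a_xB(x,y)\big).
\end{align*}
So the congruence in (3) holds modulo $W_2$, and (4) holds.

For general $R$, parts (1) and (2) follow by linearity. The difference of the two sides of (3) has the form
$\sum_{i \le j} x_ix_j\Delta_{ij}w$, with $\Delta_{ij} \in \End(W)$ independent of $R$. The cases $x = e_i$ and $x = e_i+e_j$ show that
every $\Delta_{ij}$ maps $W$ into $W_2$, and (3) follows. The same reasoning gives (4), whose terms are all quadratic in $x$ and
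linear in $y$.

For (5), let $S$ consist of those $w \in W_{j+2}$ with $\br{w}{W} \subseteq W_{j+2}$. It contains $W_j$. If $w,w' \in S$, then
$\br{w}{w'} \in W_{j+2}$. Moreover, for $u \in W$,
\begin{equation*}
\br{\br{w}{w'}}{u} \equiv \br{w}{\br{w'}{u}} + \br{w'}{\br{w}{u}} \pmod{W_4},
\end{equation*}
and the right-hand side lies in $W_{j+2} \ge W_4$. Hence $\br{w}{w'} \in S$.
\end{proof}

Parts (3) and (4) are truncated forms of the identities for the Bockstein closed quadratic maps of \cite{PY}. The use of
$F$ in the next proof to produce linear subspaces goes back to Serre \cite{Serre}.

The logarithm arises as follows. Part (3) allows us to replace $a_v^{2^i}$ by the single operator $a_{F^iv}$, provided the terms
involving $Q(v)$ can be neglected. A power $a_v^N$ then raises the index of $W_j$ only by the number of non-zero binary digits
of $N$. We choose $v$ so that Nakayama's Lemma disposes of the neglected terms.

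\begin{prop}\label{key} Let $s = \lfloor \log_2 r \rfloor$. There are subspaces $U \le V$ and $Y \le W_{s+5}$ with
$Q(U) \subseteq Y$ and $\codim_V U \le \codim_W Y$.
\end{prop}

\begin{proof} Let $A = \FF_2[X_1,\dots,X_n]$ and $x = \sum X_ie_i \in V_A$. By a {\it word} we mean an element of $W_A$ obtained
from elements of $W_3$ by repeated use of $a_x$ and $\br{\cdot}{\cdot}$. Since $A$ is noetherian, finitely many words
$w_1(x),\dots,w_q(x)$ generate the $A$-module spanned by all words.

Introduce further variables $C_1,\dots,C_q$. The $r$ coordinates of
\begin{equation*}
Q(x) - \sum_{i=1}^q C_iw_i(x)
\end{equation*}
generate an ideal of $A[C_1,\dots,C_q]$. This ideal lies in the maximal ideal $\mathfrak{n}$ generated by all the variables. Choose a prime
$\mathfrak{p} \subseteq \mathfrak{n}$ minimal over it. Let $R$ be the localization of $A[C_1,\dots,C_q]/\mathfrak{p}$ at
$\mathfrak{n}/\mathfrak{p}$, with maximal ideal $\mm$ and field of fractions $k$. By Krull's height theorem $\mathfrak{p}$ has height at most $r$, so
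\begin{equation}
\operatorname{trdeg}(k/\FF_2) \ge n + q - r. \tag{*}
\end{equation}

Let $v \in V_R$ and $c_i \in \mm$ be the images of $x$ and $C_i$. The coordinates of $v$ lie in $\mm$. Let $\hh$ be the $R$-span of
$w_1(v),\dots,w_q(v)$. It is the smallest $R$-submodule of $W_R$ which contains $W_3$ and is closed under $a_v$ and
$\br{\cdot}{\cdot}$. By construction
\begin{equation*}
Q(v) = \sum c_iw_i(v) \in \mm\hh.
\end{equation*}

\smallskip\noindent
{\it Step 1. We have $F\hh \subseteq \hh$. For every $i \ge 0$ we have $Q(F^iv) \in \mm\hh$, and $a_{F^iv}$ maps $\hh$ into itself and
agrees with $a_v^{2^i}$ on $\hh/\mm\hh$.}

By Lemma~\ref{identities} (3), $a_{Fv}\hh \subseteq \hh$. Hence $\{h \in \hh \mid Fh \in \hh\}$ is a submodule which contains $W_3$ and
is closed under $a_v$ and $\br{\cdot}{\cdot}$, so it equals $\hh$. It follows that $Q(F^iv) = F^iQ(v) \in \mm\hh$.
Now Lemma~\ref{identities} (3), applied to $F^iv$, gives
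\begin{equation*}
a_{F^{i+1}v}h \equiv a_{F^iv}^2h \pmod{\mm\hh} \qquad \textrm{for all } h \in \hh.
\end{equation*}
The remaining claims follow by induction on $i$.

\smallskip\noindent
{\it Step 2. We have $\hh \subseteq (W_{s+5})_R$.}

Let $\hh_1 \subseteq \hh$ be the smallest submodule which is closed under $\br{\cdot}{\cdot}$ and contains $a_v^NW_3$ for
$0 \le N < r$. By the Cayley-Hamilton theorem it contains $a_v^NW_3$ for all $N$. By Lemma~\ref{identities} (2), the elements of
$\hh_1$ which $a_v$ maps into $\hh_1$ form a submodule closed under $\br{\cdot}{\cdot}$. Thus $\hh_1$ is invariant under $a_v$, and
$\hh_1 = \hh$.

Let $w \in W_3$ and $0 \le N < r$, and write $N = 2^{i_1} + \dots + 2^{i_t}$ with distinct exponents. Then $2^t \le N+1 \le r$, so
$t \le s$. By Step 1,
\begin{equation*}
a_v^Nw \equiv a_{F^{i_1}v} \cdots a_{F^{i_t}v}\,w \pmod{\mm\hh}.
\end{equation*}
The right-hand side lies in $\hh \cap (W_{s+3})_R$ by Lemma~\ref{identities} (1). Take $S$ as in Lemma~\ref{identities} (5) with
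$j = s+3$. The submodule $(\hh \cap S_R) + \mm\hh$ is closed under $\br{\cdot}{\cdot}$ and contains all these elements $a_v^Nw$.
It therefore equals $\hh$. By Nakayama's Lemma, $\hh \subseteq S_R \subseteq (W_{s+5})_R$.

\smallskip\noindent
{\it Step 3. The subspaces $U$ and $Y$.}

By Lemma~\ref{descent}, the $k$-span of $\hh$ equals $Y_k$ for some $Y \le W$, and the $k$-span of $v,Fv,F^2v,\dots$ equals $U_k$
for some $U \le V$. Step 2 gives $Y \le W_{s+5}$. For $j \ge i$, Lemma~\ref{identities} (4) gives
\begin{equation*}
B(F^{j+1}v,F^iv) \equiv a_{F^iv}Q(F^jv) + a_{F^jv}B(F^jv,F^iv) \pmod{\hh}.
\end{equation*}
Since $B(F^iv,F^iv) = 0$, Step 1 and induction on $j$ show that $B(F^jv,F^iv) \in \hh$ for all $j \ge i$. Also $Q(F^iv) \in \hh$ for all $i$.
Hence $Q(U_k) \subseteq Y_k$, and so $Q(U) \subseteq Y$.

Let $k_0 \le k$ be the field generated by the coordinates of $v$. As $v \in U_k$, we have
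$\operatorname{trdeg}(k_0/\FF_2) \le \dim U$. The field $k$ is generated over $k_0$ by $c_1,\dots,c_q$. These satisfy
$\sum c_iw_i(v) = Q(v)$, a system of linear equations over $k_0$ of rank $\dim Y$. Hence
$\operatorname{trdeg}(k/k_0) \le q - \dim Y$. Comparison with (*) yields
\begin{equation*}
n + q - r \le \dim U + q - \dim Y,
\end{equation*}
which says that $\codim_V U \le \codim_W Y$.
\end{proof}

\begin{nthm}\label{upper} Let $G \ne 1$ be a $d$-maximal 2-group and $\lambda = \lfloor \log_2 d(G) \rfloor$. Then
$P_{\lambda+7}(G) = 1$. In particular, $G$ has class at most $\lambda+6$, derived length at most
$\lfloor \log_2(\lambda+6) \rfloor + 1$, and exponent at most $64\,d(G)$.
\end{nthm}

\begin{proof} We may assume that $G$ is not elementary abelian. Proposition~\ref{key} and Lemma~\ref{stable} give $W_{s+5} = W$
and $s \le \lambda$. By Lemma~\ref{onto}, $L_{s+7} = 0$, whence $P_{s+7} = 1$. The bound on the derived length follows from
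$G^{(i)} \le \gamma_{2^i}(G)$.
\end{proof}

This supplies a version of Laffey's theorem for the prime 2.

\begin{cor} Every 2-group $X \ne 1$ has a subgroup $G$ with $d(G) = d(X)$ whose class is at most $\log_2 d(X) + 6$.
\end{cor}

\begin{proof} Choose $G \le X$ minimal with $d(G) \ge d(X)$. Then $G$ is $d$-maximal. A maximal subgroup of $G$ needs at least
$d(G)-1$ generators, so $d(G) = d(X)$. Now apply Theorem~\ref{upper}.
\end{proof}

\section{An Extension Theorem and Groups of Large Derived Length}\label{extend}

Theorem~\ref{upper} shows that a $d$-maximal 2-group of large class needs exponentially many generators. If that many are
allowed, the group can be made to contain any prescribed powerful group.

\begin{thm} Let $H$ be a powerful 2-group and $m \ge 0$ an integer with $P_{m+2}(H) = 1$. Let $T$ be elementary abelian of order $2^m$.

The regular wreath product $H \wr T$ has a $d$-maximal subgroup $G = N \rtimes T$, where $N$ is a subgroup of the base group which
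contains the diagonal copy of $H$. Moreover,
\begin{equation*}
d(G) = m + \sum_{j=0}^m \binom{m}{j} \dim L_{j+1}(H) \le m + 2^md(H).
\end{equation*}
If $P_{m+1}(H) \ne 1$, then $G$ has class at least $m+1$.
\end{thm}

Until the theorem has been proved, $P_i$ and $L_i$ refer to $H$. The group $N$ below is the cube group of Host and Kra
\cite{HK} attached to the lower 2-central series of $H$; see also \cite[Appendix E]{GT}. Its normal form, part (1) of
Lemma~\ref{cube}, is known, and we include the short proof.

\begin{cnstr} Identify $T$ with $\FF_2^m$, with standard basis $t_1,\dots,t_m$ and coordinate functions $y_1,\dots,y_m$.
The base group of $H \wr T$ is the group $H^T$ of all functions from $T$ to $H$, on which $T$ acts by translation.

For $I \subseteq \{1,\dots,m\}$ put $y_I = \prod_{l \in I} y_l$. For $h \in H$ let $h_I \in H^T$ be the function with value $h$
where $y_I = 1$ and with value 1 elsewhere. Letting $I$ range over all subsets, define
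\begin{equation*}
N = \langle h_I \mid h \in P_{\ord I+1} \rangle \qquad \textrm{and} \qquad N^* = \langle h_I \mid h \in P_{\ord I+2} \rangle.
\end{equation*}
The functions $h_\emptyset$ form the diagonal copy of $H$, and they lie in $N$. We have
\begin{equation}
[h_I,g_J] = [h,g]_{I \cup J} \qquad \textrm{and} \qquad
(h_I)^{t_l} = \begin{cases} h_{I \setminus \{l\}}\,h_I^{-1} & \textrm{if } l \in I,\\ h_I & \textrm{if } l \notin I. \end{cases}
\tag{**}
\end{equation}
Hence $T$ normalizes both $N$ and $N^*$. We set $G = N \rtimes T$.
\end{cnstr}

Let $\Pol_j$ be the $\FF_2$-span of the functions $y_I$ with $\ord I \le j$, so that $\Pol_{-1} = 0$. Put $N_i = N \cap P_i^T$.
Reducing values modulo $P_{i+1}$ embeds $N_i/N_{i+1}$ in $L_i^T = L_i \otimes \Pol_m$. Finally, list the subsets of $\{1,\dots,m\}$ in
order of non-decreasing size.

\begin{lem}\label{cube} With the notation of the construction, the following hold.
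\begin{enumerate}
\item Each element of $N$ is uniquely an ordered product $\prod_I h(I)_I$ with $h(I) \in P_{\ord I+1}$. It lies in $N_i$ if and only
if all $h(I)$ lie in $P_i$. The elements of $N^*$ are the products with all $h(I) \in P_{\ord I+2}$.
\item The image of $N_i/N_{i+1}$ in $L_i^T$ is $M_i = L_i \otimes \Pol_{i-1}$.
\item $G/N^*$ is elementary abelian of rank $m + \sum_{j=0}^m \binom{m}{j} \dim L_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof} Let $e \in \{1,2\}$ and $X_I = \{h_I \mid h \in P_{\ord I+e}\}$. By (**), $[X_I,X_J] \le X_{I \cup J}$. The set $I \cup J$
either equals $J$ or comes after it. So $X_I$ normalizes the subgroup generated by the $X_J$ with $J$ after $I$, and the ordered
product of the $X_I$ is a group. The value of $\prod_J h(J)_J$ at the characteristic vector of $I$ is the ordered product of the
$h(J)$ with $J \subseteq I$. Induction on $\ord I$ now gives both the uniqueness and the criterion for membership in $N_i$. This proves (1).

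An element of $N_i$ has image $\sum_I h(I)P_{i+1} \otimes y_I$ in $L_i^T$. The coefficients with $\ord I \ge i$ vanish and the others
are arbitrary, which proves (2).

Let $h_I$ and $g_J$ be among the defining generators of $N$. Then $h_I^2 \in N^*$. Also $[h_I,g_J] \in N^*$, because
$[h,g] \in P_{\ord I + \ord J + 2}$. Hence $N^*$ is normal in $N$ with elementary abelian quotient. If $l \in I$ then
$h_{I \setminus \{l\}} \in N^*$, so $T$ centralizes $N/N^*$ by (**). Part (1) gives $\ord{N:N^*} = \prod_I \ord{L_{\ord I+1}}$, and (3) follows.
\end{proof}

Consider the graded space $M = \bigoplus_i M_i$. Conjugation by $N$ is trivial on $M$. The translation $t_l$ acts as $1 + \partial_l$, where
\begin{equation*}
\partial_l(x \otimes y_I) = \begin{cases} x \otimes y_{I \setminus \{l\}} & \textrm{if } l \in I,\\ 0 & \textrm{if } l \notin I. \end{cases}
\end{equation*}
For a subspace $X \le M$ we write $[X,T] = \sum_l \partial_lX$. By Lemma~\ref{powerful}, squaring in $N$ induces a linear map $\pi$
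on $M$, given by $\pi(x \otimes y_I) = \pi x \otimes y_I$. The kernels $Z_j$ of $\pi^j$ on $M$ form a chain
\begin{equation*}
Z_1 \le Z_2 \le \dots \le Z_{m+1} = M.
\end{equation*}

\begin{lem}\label{chain} We have $\dim Z_1 = \sum_{j=0}^m \binom{m}{j} \dim L_{j+1}$, and $\pi Z_{j+1} \le [Z_j,T]$ for all $j \ge 1$.
\end{lem}

\begin{proof} By Lemma~\ref{powerful}, the component of $\pi M$ in degree $i$ is $L_i \otimes \Pol_{i-2}$. Since
$\dim Z_1 = \dim M/\pi M$, the first assertion follows.

The space $Z_{j+1}$ is spanned by the elements $x \otimes y_I$ with $x \in L_i$, $\pi^{j+1}x = 0$ and $\ord I \le i-1$. Suppose that
$\pi x \ne 0$. Then $i \le m$, because $L_{m+2} = 0$, and so there is an index $l \notin I$. The element $\pi x \otimes y_{I \cup \{l\}}$
belongs to $M_{i+1} \cap Z_j$, and $\partial_l$ maps it to $\pi(x \otimes y_I)$.
\end{proof}

\begin{proof}[{\bf Proof of the Theorem}] Put $D = m + \dim Z_1$. Lemma~\ref{cube} (3) and Lemma~\ref{chain} give $d(G) \ge D$. We show
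that every $K \le G$ satisfies $d(K) \le D$, with equality only for $K = G$.

Let $\gr K \le M$ be the direct sum of the images of the groups $K \cap N_i$ in the spaces $M_i$. Then $\gr K$ is invariant under $\pi$,
and $\ord{\gr K} = \ord{K \cap N}$. Let $T_K$ be the image of $K$ in $T$. We have $\Phi(K) \le N$ and $\pi \gr K \le \gr \Phi(K)$. Hence
\begin{equation*}
\begin{aligned}
d(K) &= \dim T_K + \dim \gr K - \dim \gr \Phi(K)\\
 &\le \dim T_K + \dim \gr K - \dim \pi \gr K\\
 &= \dim T_K + \dim (Z_1 \cap \gr K)\ \le\ D.
\end{aligned}
\end{equation*}

Suppose that $d(K) = D$. Then $T_K = T$, $Z_1 \le \gr K$ and $\gr \Phi(K) = \pi \gr K$. Let $g \in K$ have image $t_l$ in $T$. Since $N$
acts trivially on $M$, commutation with $g$ induces $\partial_l$ on $\gr K$. Commutators of elements of $K$ lie in $\Phi(K)$, and therefore
\begin{equation*}
[\gr K,T] \le \gr \Phi(K) = \pi \gr K.
\end{equation*}
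If $Z_j \le \gr K$ for some $j \ge 1$, then Lemma~\ref{chain} yields $\pi Z_{j+1} \le \pi \gr K$, whence
\begin{equation*}
Z_{j+1} \le \gr K + Z_1 = \gr K.
\end{equation*}
By induction $\gr K = M$. Thus $N \le K$ and $K = G$.

So $G$ is $d$-maximal with $d(G) = D$. Lemma~\ref{powerful} gives $\dim L_i \le d(H)$ for all $i$, and hence $D \le m + 2^md(H)$.
Finally, let $1 \ne h \in P_{m+1}$ and $I = \{1,\dots,m\}$. Then $h^2 = 1$, and (**) gives
$[h_I,t_1,\dots,t_m] = h_\emptyset \ne 1$. In this case $G$ has class at least $m+1$.
\end{proof}

We apply the theorem to congruence subgroups. For $b,c \ge 1$ let $H(b,c)$ be the group of $b \times b$ matrices over
$\ZZ/2^{c+2}\ZZ$ which are congruent to the identity modulo 4. By \cite[Theorem 5.2]{DDMS} this group is powerful, and its
subgroup $P_i$ consists of the matrices congruent to the identity modulo $2^{i+1}$, for $i \le c+1$. In particular it has $b^2$ generators,
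and $P_{c+1} = 1$.

\begin{cor}\label{section} Every 2-group is a section of a $d$-maximal 2-group. In particular, the derived length of $d$-maximal
2-groups is unbounded.
\end{cor}

\begin{proof} Any 2-group embeds in the upper unitriangular group $\textrm{UT}_b(\FF_2)$ for some $b$. In $H(b,2b)$ consider the upper
unitriangular matrices whose $(i,j)$-entry is divisible by $4^{j-i}$ for all $i<j$. They form a subgroup. Dividing that entry by $4^{j-i}$
and reducing modulo 2 maps this subgroup homomorphically onto $\textrm{UT}_b(\FF_2)$. By the extension theorem, $H(b,2b)$ embeds in a $d$-maximal
2-group.
\end{proof}

\begin{cor} Let $n \ge 16$ and $\lambda = \lfloor \log_2 n \rfloor$. Let $c(n)$ be the largest class, and $\ell(n)$ the largest derived length, of a
$d$-maximal 2-group with at most $n$ generators. Then
\begin{equation*}
\lambda \le c(n) \le \lambda+6 \qquad \textrm{and} \qquad
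\lfloor \log_2(\lambda-2) \rfloor \le \ell(n) \le \lfloor \log_2(\lambda+6) \rfloor + 1.
\end{equation*}
\end{cor}

\begin{proof} The upper bounds are contained in Theorem~\ref{upper}.

For the class, apply the extension theorem with $m = \lambda-1$ and $H$ cyclic of order $2^{m+1}$. The resulting group has
$m + 2^m \le n$ generators and class at least $\lambda$.

For the derived length, take $m = \lambda-4$ and $H = H(3,m+1)$. Then $d(G) \le m + 9 \cdot 2^m \le n$. For distinct $i,j,l$ the
elementary matrices satisfy $[e_{ij}(\alpha),e_{jl}(\beta)] = e_{il}(\alpha\beta)$. By induction, $H^{(t)}$ contains
$e_{ij}(2^{2^{t+1}})$ for all $i \ne j$. These matrices are non-trivial when $2^{t+1} \le m+2 = \lambda-2$. Hence $H$, and with it $G$,
has derived length at least $\lfloor \log_2(\lambda-2) \rfloor$.
\end{proof}

\end{document}
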